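# Spherical 4-designs from P- and Q-polynomial schemes, and a strength bound for all distance-regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the P- and Q-polynomial association schemes with at least three classes whose Q-polynomial spherical embedding, of dimension at least three, is a spherical 4-design. All these embeddings are 5-designs, so strength four never occurs. We also prove that every eigenspace embedding of dimension at least three of any distance-regular graph has strength at most seven.

## 1. Introduction

Let Γ be a distance-regular graph (equivalently, a P-polynomial scheme) with vertex set $X$, distance $\partial$, diameter $d$, valency $k$ and intersection numbers $a_i,b_i,c_i$. Let $\theta$ be an eigenvalue of multiplicity $m\ge3$, with primitive idempotent $E$. The *spherical embedding* consists of unit vectors $\xi_x\in\mathbb R^m$ $(x\in X)$ with Gram matrix $|X|E/m$. Its *strength* $t$ is the largest integer such that every polynomial of degree at most $t$ has the same average over the $\xi_x$ as over the unit sphere [2]. Always $t\ge2$.

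**Previous results.** Suppose that $E$ is Q-polynomial and $d\ge3$. Munemasa [7] showed that the dual polar graphs $[{}^2A_{2d-1}(2)]$ give 5-designs, and Suda [9] proved $t\le8$. The best previous result is that of Lansdown, Martin, Munemasa, Suda and Tanaka [5], who proved $t\le5$ and classified the case $t=5$.

Their classification uses the vanishing of the Krein parameters $a_1^*$ and $a_2^*$ to reduce to the known lists of Q-bipartite and almost Q-bipartite graphs. It does not apply to $t=4$, where $a_2^*\ne0$. Without the Q-polynomial hypothesis, [5] proves $t\le5$ if Γ contains a triangle, is bipartite, or is almost bipartite, but gives no general bound.

**New results.**

**Theorem 1.** *Let $d\ge3$ and $m\ge3$, and let $E$ be Q-polynomial. Then $t\ge4$ if and only if one of the following holds.*

*(a) Γ is a Taylor graph and the embedding is a tight spherical 5-design, so $|X|=m(m+1)$.*

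*(b) Γ is $[{}^2A_{2d-1}(2)]$ and $\theta=-k/2$ is its least eigenvalue.*

*In both cases $t=5$. Hence $t\in\{2,3,5\}$.*

Thus the classification in [5] holds under the weaker hypothesis $t\ge4$. It fails for $t\ge3$, as the hypercubes show. It also fails for $d=2$, since the Schläfli graph has an embedding of strength four. Our proof uses neither the classification in [5], nor the lists on which it rests, nor computer calculation.

**Theorem 2.** *For every distance-regular graph and every eigenvalue of multiplicity $m\ge3$, we have $t\le7$.*

We do not know whether $t=6$ or $t=7$ occurs.

Write $\xi_x\cdot\xi_y=\sigma_{\partial(x,y)}$ and $\sigma=\sigma_1$. The $\sigma_i$ are the *cosines*. We have $\theta=k\sigma$ and
$$\sum_{y\sim x}\xi_y=\theta\xi_x,\qquad c_i\sigma_{i-1}+a_i\sigma_i+b_i\sigma_{i+1}=\theta\sigma_i. \tag{1}$$
Since $m\ge3$, we have $k\ge3$ and $\sigma\ne\pm1$. For a fixed vertex $x$ and $y\sim x$, put $\pi_y=\xi_y-\sigma\xi_x\in\xi_x^\perp$.

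## 2. Proof of Theorem 2

We use Bannai's observation [5, Lemma 3.1]: if $t\ge2l$, a homogeneous polynomial of degree at most $l$ that vanishes at all $\xi_x$ is zero. Indeed, its square has integral zero.

If $x,y,z$ form a triangle, Terwilliger's cubic [5]
$$((\xi_x-\xi_y)\cdot V)\,((\xi_y-\xi_z)\cdot V)\,((\xi_z-\xi_x)\cdot V)$$
vanishes on the embedding, so $t\le5$.

Now suppose $a_1=0$ and $t\ge8$. Put $C_x(V)=\sum_{y\sim x}(\pi_y\cdot V)^3$. The $k$ vectors $\pi_y$ form a regular simplex centred at $0$, so
$$C_x(\pi_y)=(1-\sigma^2)^3\bigl(1-(k-1)^{-2}\bigr)\ne0 .$$

The number $C_x(\xi_z)$ depends only on $\partial(x,z)$, so the matrix $(C_x(\xi_z))$ is symmetric. Its rows, and hence its columns, are restrictions of cubic forms. Restriction of cubic forms to the embedding is injective. Therefore there is a unique polynomial $K(U,V)$, homogeneous of degree three in each vector variable, with $K(\xi_x,\xi_z)=C_x(\xi_z)$. It satisfies $K(U,V)=K(V,U)$ and $K(\xi_x,V)=C_x(V)$.

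The polynomial $\frac{d}{d\lambda}K(U,V+\lambda U)|_{\lambda=0}$ is homogeneous of degree four in $U$. It vanishes at each $U=\xi_x$, because $\pi_y\perp\xi_x$. So it is zero. Thus $K$ is unchanged when a multiple of either argument is added to the other, and
$$K(U,V)=K(U,V-U)=K(V,V-U)=K(V,-U)=-K(U,V).$$
Hence $K=0$, contradicting $C_x\ne0$. ∎

## 3. Consequences of the 4-design condition

From now on $d\ge3$, $t\ge4$, and $E=E_1$ in a Q-polynomial ordering $E_0,\dots,E_d$ with eigenvalues $\theta_0,\dots,\theta_d$. We use the following known results.

**(F1)** (Leonard [6]; see [1, §8.1], [5, §2].) The cosines are distinct. There are reals $\beta,\gamma,\nu$ such that $\theta_0-\theta_3=(\beta+1)(\theta_1-\theta_2)$ and
$$\sigma_{i-1}-\beta\sigma_i+\sigma_{i+1}=\gamma\quad(0<i<d),\qquad G(\sigma_{i-1},\sigma_i)=0\quad(0<i\le d), \tag{2}$$
where $G(U,V)=U^2-\beta UV+V^2-\gamma(U+V)-\nu$.

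**(F2)** ([7], [9, Theorem 3.1].) We have $t\ge4$ if and only if $a_1^*=0$ and $c_2^*=2m/(m+2)$.

**(F3)** ([1, Theorem 4.4.3], [3, §13.2].) Let $\theta'$ be the second largest eigenvalue of Γ. Every eigenvalue of a local graph is at least $-1-b_1/(\theta'+1)$. The cosines of $\theta'$ are strictly decreasing.

**(F4)** (Ivanov and Shpectorov; see [1, Theorem 9.4.7].) For $d\ge3$, the graph $[{}^2A_{2d-1}(2)]$ is determined by its intersection numbers $b_i=2(4^d-4^i)/3$, $c_i=(4^i-1)/3$.

Put
$$n=m-1,\qquad M=m+2,\qquad \tau=\frac{1+\sigma}{n},\qquad p=\sigma+\tau,$$
$$\delta=\sigma-\sigma_2,\qquad Y=\sigma^2-\sigma_2,\qquad w=\sigma_2+\sigma_3,\qquad b=\frac{1-\sigma}{\delta},\qquad u=\frac{\sigma-\sigma_3}{\delta},$$
$$F(U,V)=UV-pU^2+\tau,\qquad Q(U)=MU^2+2U-1.$$
Note that $np=m\sigma+1$, $1+p=m\tau$ and $\beta=u+b-1$.

### 3.1. Second moments

Since $a_1^*=0$, the idempotent $E$ is a *light tail* in the sense of Jurišić, Terwilliger and Žitnik [4]. The parametrization below, and the strong regularity of the local graphs, belong to their theory. We derive what we need.

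The Gram matrix $(\sigma_{\partial(x,y)}^2-1/m)$ of the matrices $\Phi_x=\xi_x\xi_x^\top-I/m$ is a multiple of $E_2$. Hence $\sum_{y\sim x}\Phi_y=\theta_2\Phi_x$ and $\theta_2=k(m\sigma^2-1)/n$. Equivalently,
$$\sum_{y\sim x}\pi_y\pi_y^\top=k\tau(1-\sigma)(I-\xi_x\xi_x^\top). \tag{3}$$
For $\partial(x,z)=i$ and real $V$, equations (1) and (3) give
$$\sum_{y\sim x}(\xi_y\cdot\xi_z-\sigma_i)(\xi_y\cdot\xi_z-V)=k(1-\sigma)F(\sigma_i,V).$$
Thus, for $0<i<d$,
$$b_i(\sigma_{i+1}-\sigma_i)(\sigma_{i+1}-\sigma_{i-1})=k(1-\sigma)F(\sigma_i,\sigma_{i-1}), \tag{4}$$
$$c_i(\sigma_{i-1}-\sigma_i)(\sigma_{i-1}-\sigma_{i+1})=k(1-\sigma)F(\sigma_i,\sigma_{i+1}), \tag{5}$$
while $i=d$ gives
$$F(\sigma_d,\sigma_{d-1})=0. \tag{6}$$

### 3.2. Fourth moments

**Lemma 3.** *We have*
$$-\gamma Q(\sigma_d)=(1+\sigma_d)\bigl(\sigma_{d-1}+(1-2\sigma)\sigma_d\bigr), \tag{7}$$
$$-\gamma Q(\sigma)=(1+2\sigma)(1-\sigma^2)-npY,\qquad(\sigma-\gamma)Q(\sigma)=n(\tau+p\sigma_2). \tag{8}$$
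*Moreover, $Q$ is positive at the least cosine.*

*Proof.* For $x\sim y$ put $U=\xi\cdot\xi_x$ and $V=\xi\cdot\xi_y$. As observed in [5], $(U-V)G(U,V)$ vanishes on the embedding. So the quartic $(U-V)^2G(U,V)$ has spherical average zero. The averages of $(U-V)^2$, $(U-V)^4$ and $(U-V)^2UV$ are in the ratio $M:6(1-\sigma):(2\sigma-1)$. Hence
$$M\nu=4-2\sigma+\beta(1-2\sigma). \tag{9}$$
By (2), $\beta\sigma=1+\sigma_2-\gamma$ and $\nu=Y-\gamma\sigma$. Multiplying (9) by $\sigma$ gives the first identity in (8). The second is a rearrangement, using $Q(\sigma)=n(\sigma^2+\tau(3\sigma-1))$.

Substituting $\nu=1-\beta\sigma+\sigma^2-\gamma(1+\sigma)$ in (9) instead gives
$$A:=\beta p-1-p^2=-\tau(1-\sigma+\tau+M\gamma).$$
Since $G(1,\sigma)=0$, we have
$$U^2G(U,pU-\tau/U)=(1-U)\bigl[(1+U)(AU^2+\tau^2)+\gamma\tau U(mU+1)\bigr].$$
The bracket equals
$$\tau\bigl[(1+U)\bigl(\tau-(1-\sigma+\tau)U^2\bigr)-\gamma UQ(U)\bigr].$$
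By (6), $\sigma_d\ne0$ and $\sigma_{d-1}=p\sigma_d-\tau/\sigma_d$. So the bracket vanishes at $U=\sigma_d$, and division by $\tau\sigma_d$ gives (7).

Finally, let $\langle f\rangle$ be the average of $f(\xi_x\cdot\xi_y)$ over $y\in X$. The moments of orders $1,2,3,4$ are $0,\,1/m,\,0,\,3/(mM)$. They give $\langle(1-U)Q\rangle=\langle(1-U)UQ\rangle=0$. Let $z_-<z_+$ be the roots of $Q$, and let $z$ be the least cosine. Since $d\ge3$,
$$0<\langle(1-U)(U-z)(U-z_+)^2\rangle=(z_--z)\langle(1-U)(U-z_+)^2\rangle .$$
So $z<z_-$. ∎

### 3.3. The local graph

Write $a=a_1$, and let $B$ be the adjacency matrix of the graph on the neighbours of $x$. The Gram matrix of the $\pi_y$ is
$$N=(1-\sigma_2)I+\delta B-YJ.$$
By (1) and (3), $N\mathbf 1=0$, and the only nonzero eigenvalue of $N$ is $k\tau(1-\sigma)$, of multiplicity $n$. So the eigenvalues of $B$ on $\mathbf 1^\perp$ are
$$s=-1-b\quad(\text{multiplicity }k-m),\qquad r=s+kb\tau\quad(\text{multiplicity }n).$$
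Here $s=-(1-\sigma_2)/\delta\notin\{0,-1\}$.

**Lemma 4.** $a>0$.

*Proof.* Suppose $a=0$. Then $B=0$, so $k=m$. By (1), $\sigma_2=(k\sigma^2-1)/(k-1)$. Thus $\theta_i=k\sigma_i$ for $i\le2$, and also for $i=3$ by (F1).

Put $f_0=1$, $f_1=U$ and $f_2=(kU^2-1)/(k-1)$. For $j\le2$ and $i\le3$, the number $f_j(\sigma_i)$ is both the $i$th cosine of $\theta_j$ and the $j$th cosine of $\theta_i$. Consider the nonsingular system
$$x_1f_j(\sigma_1)+x_2f_j(\sigma_2)+x_3f_j(\sigma_3)=k\sigma_jf_j(\sigma_2)\qquad(j=0,1,2).$$
The cosine recurrence shows that $(c_2,a_2,b_2)$ solves it. The dual recurrence, obtained from the entries of $E_1\circ E_2$, shows that $(c_2^*,a_2^*,b_2^*)$ solves it. Hence $c_2=2m/(m+2)\in(1,2)$, which is absurd. ∎

The local graph is therefore neither empty nor complete, so both $r$ and $s$ occur. We have $(B-rI)(B-sI)=\mu J$ with $\mu=a+rs$. In the local graph, nonadjacent vertices have $\mu$ common neighbours, and adjacent vertices have $\mu+r+s$. Consequently the common neighbours of two vertices at distance two in Γ induce a $\mu$-regular graph, and $c_2\ge\mu+1$.

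Put $R=r-s=r+b+1$. From $N\mathbf 1=0$ and $BN=rN$ we obtain
$$R=kb\tau,\qquad kY=(a-s)\delta,\qquad(a-r)\sigma=r, \tag{10}$$
$$\sum_{y'\sim x,\ y'\sim y}\xi_{y'}=r(\xi_x+\xi_y)\qquad(x\sim y). \tag{11}$$
Suppose $x\sim y$, $\partial(x,z)=i$ and $\partial(y,z)=i-1$. Let $\kappa_i$ count the common neighbours of $x,y$ at distance $i-1$ from $z$. By (11),
$$(\kappa_i-r)\sigma_{i-1}+(a-\kappa_i-r)\sigma_i=0. \tag{12}$$
So $\kappa_i$ depends only on $i$. Moving $z$ along a geodesic shows that $0\le\kappa_1\le\dots\le\kappa_d\le a$.

The Rayleigh quotients of differences of two coordinate vectors show that $\max(r,s)\ge0$ and $\min(r,s)\le-1$. This leaves two cases.

* **Case I: $s<-1$.** By (1), $b=b_1/(\theta+1)$, and $b>0$. So (F3) forces $\theta=\theta'$, and the cosines decrease. Interlacing with a geodesic of length three gives $\theta>0$, so $\sigma,r>0$. Also $\mu>0$, since a disjoint union of cliques has no eigenvalue below $-1$.
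* **Case II: $s>0$ and $r\le-1$.** By (12), the cosines are nonzero and alternate in sign.

In both cases $r\sigma\ne0$ and $\sigma_2>\sigma_3$.

### 3.4. Three formulas for $c_2$

From (2),
$$\sigma\sigma_3=\sigma_2(1+\sigma_2)-\sigma^2+\gamma\delta,\quad\text{that is,}\quad(\sigma-\gamma)\delta=\sigma_2(1+\sigma_2)-\sigma w. \tag{13}$$

**Lemma 5.** *We have $\gamma\le0$ and*
$$(c_2+kb\sigma_2)u=(b+1)kb(\tau+p\sigma_2), \tag{14a}$$
$$\sigma c_2u=kb\sigma_2\gamma+(1+\sigma_2)(\mu-s), \tag{14b}$$
$$c_2u=-b(a-r)w+2R(\sigma-\gamma). \tag{14c}$$

*Proof.* By (5), $c_2u=kbF(\sigma_2,\sigma_3)/\delta$. Equation (14a) follows from
$$F(\sigma_2,\sigma_3)=F(\sigma_2,\sigma)-\sigma_2u\delta,\qquad F(\sigma_2,\sigma)=(1-\sigma_2)(\tau+p\sigma_2).$$

By (13),
$$\sigma F(\sigma_2,\sigma_3)=\sigma_2\gamma\delta+(1+\sigma_2)\bigl[\sigma\tau(1-\sigma_2)-\sigma_2Y\bigr].$$
By (10) and $-b\sigma_2=1+s\sigma$, the bracket multiplied by $kb/\delta$ is $-s\sigma R+(1+s\sigma)(a-s)=\mu-s$. This proves (14b).

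Multiply the second identity in (8) by $\delta/(n\sigma)$ and use (13). The result is
$$(1+\sigma)\sigma_2^2-\sigma^2w=\tau\bigl[(1+\sigma_2)(1-3\sigma_2)-(1-3\sigma)w\bigr].$$
Therefore
$$F(\sigma_2,\sigma_3)=\sigma_2w-(1+\sigma)\sigma_2^2+\tau(1-\sigma_2^2)=(\tau(1-\sigma)-Y)w+2\tau(\sigma-\gamma)\delta,$$
and (10) gives (14c).

For $\partial(x,z)=2$, the sum of the $\xi_y$ over the common neighbours $y$ has squared length $c_2((\mu-s)\delta+c_2\sigma_2)$. Its inner product with $\xi_x+\xi_z$ is $2c_2\sigma$. By Cauchy–Schwarz,
$$0\le(1+\sigma_2)(\mu-s)\delta-c_2(2\sigma^2-\sigma_2-\sigma_2^2).$$
By (13), $2\sigma^2-\sigma_2-\sigma_2^2=\delta(\sigma u+\gamma)$. So by (14b) and (1), the right side equals
$$-\gamma\delta(c_2+kb\sigma_2)=-\gamma b_2(\sigma_2-\sigma_3).$$
Hence $\gamma\le0$. ∎

Multiplying (14c) by $\delta$ gives the equivalent form
$$c_2(\sigma-\sigma_3)+(a-2r+2\sigma R)w=2R\sigma_2(1+\sigma_2). \tag{15}$$

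### 3.5. Rescaled parameters

Define
$$\eta=\mu/r,\qquad h=b+\eta,\qquad \alpha=b\eta,\qquad \Theta=\theta-r,$$
$$Z=(h-1)u-b,\qquad\zeta=Z-1+\eta,\qquad W=bu-1-(b-1)\eta,\qquad u_0=1+\eta+\frac{1-\eta}{b}.$$
By (2) and (10),
$$\sigma=\frac1h,\qquad\sigma_2=\frac{1-\eta}{bh},\qquad\sigma_3=-\frac Z{bh},\qquad w=-\frac\zeta{bh},$$
$$\gamma=\sigma(u_0-u),\qquad\sigma-\gamma=\frac W{bh},\qquad Y=\eta\sigma\delta,\qquad\Theta\eta=(r+1)(b+1),\qquad kbp=\Theta h.$$
Equations (14a), (14c) and (8) become
$$(c_2+\theta(1-\eta))u=(b+1)\bigl(R+(1-\eta)\Theta/b\bigr), \tag{16a}$$
$$c_2u=r\zeta+\frac{2RW}{bh}, \tag{16b}$$
$$-\gamma Q(\sigma)=(1-\sigma^2)\Bigl(\frac{b+1}R+\frac{b-\eta}{bh}\Bigr). \tag{16c}$$
For (16c), use $nY=(1-\sigma^2)(1+rh/R)$ and $(1+\sigma)Y=(1-\sigma^2)\eta/(bh)$.

### 3.6. Taylor graphs and integrality

Suppose $\sigma_3=-1$ and $\partial(x,z)=3$. Then $\xi_z=-\xi_x$, so $z$ is determined by $x$. All neighbours of $z$ have inner product $-\sigma$ with $\xi_x$, so all lie at distance two from $x$. Thus $d=3$ and Γ is a Taylor graph. The embedding is antipodal, hence a 5-design. The moment equations
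$$1+k\sigma^2=\frac{k+1}m,\qquad1+k\sigma^4=\frac{3(k+1)}{mM}$$
give $|X|=2(k+1)=m(m+1)$. This is Theorem 1(a).

**From now on assume $\sigma_3\ne-1$.**

Then $r$ and $s$ are integers. Otherwise they are algebraic conjugates, so they have equal multiplicities and $k=2n+1$. From $\operatorname{tr}B=0$ and $0<a<2n$ we get $r+s=-1$ and $a=n$. From $\operatorname{tr}B^2=ka$ we get $rs=-n/2$. Hence $b=r$, $\eta=b+1$ and $\sigma_2=-\sigma$. Now (13) gives $\sigma_3=-1+2\gamma\le-1$, a contradiction.

It follows that $b,\theta,\Theta$ are integers and that all cosines are rational.

## 4. An additional integer in diameter three

In this section $d=3$. Put $v=b(b+1)/u$ and $L=v+b+1$. Apply the polynomial
$$\frac{(U-\sigma_2)(U-\sigma_3)}{(\sigma-\sigma_2)(\sigma-\sigma_3)}$$
entrywise to the Gram matrix of the embedding. The result is $LI+A_1$, where $A_1$ is the adjacency matrix of Γ. It lies in the span of $E_0,E_1,E_2$, so $\theta_3=-L$. Being rational, $L$ is an integer. (This is an argument of Larman–Rogers–Seidel type; cf. [8].)

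Define the **integer** $e=L-b^2-1$. Then
$$v=b^2-b+e,\qquad Z=\frac{b\,(b-1-e+(b+1)\eta)}{v},\qquad\zeta=\eta(u+1)-\frac{eu}b. \tag{17}$$

Equation (6) reads $Z(b\theta(1-\eta)+\Theta Z)=b^2hR$. Since $\theta(1-\eta)=\Theta-(rh+b+1)$, this is
$$\Theta Z(Z+b)=b(Z+b)(rh+b+1)+b^2(b+1)(h-1).$$
Dividing by $Z+b=(h-1)u$ gives
$$\Theta Z=b(L+rh),\qquad\text{and hence}\qquad(r+1)(b+1)Z=\alpha(L+rh). \tag{18}$$
Also $F(\sigma_2,\sigma_3)=p(\sigma_3^2-\sigma_2^2)$ by (6), so (5) gives
$$c_2u=\Theta\zeta(u-1)/b. \tag{19}$$
If $\mu>0$, comparison with (16b) yields
$$\Bigl(u+1-\frac{eu}\alpha\Bigr)\Bigl(u-1+\frac rR\bigl(b(u-1)-\alpha\bigr)\Bigr)=\frac{2W}h. \tag{20}$$
The first factor here is $\zeta/\eta$.

Suppose now that $e=0$ and $\mu>0$. Put
$$j=\frac{r+1}{b-1},\qquad \varepsilon=\mu+1-j.$$
Then $u=(b+1)/(b-1)$, and (19) gives $c_2=4j$. Thus $j>0$ and $4\varepsilon\in\mathbb Z$. Equation (16b) becomes
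$$b\varepsilon=3j+\frac{R\,(\eta(b^2-b+1)-1)}{bh}. \tag{21}$$
Equation (18) becomes $j(b+1)((b-1)r+(b+1)\mu)=b\mu(b^2+1+br+\mu)$. Substituting $r=j(b-1)-1$ and $\mu=j-1+\varepsilon$ gives
$$\Psi:=(b^3-2b^2-1)j\varepsilon-(b^2+2)j^2+b\varepsilon^2+(2b^2+b)j+(b^3-b^2-b)\varepsilon-b^2(b-1)=0. \tag{22}$$

## 5. Case I is impossible

Here $b,r,\mu$ are positive integers, and $\sigma_d<0$ is the least cosine.

### 5.1. Reduction to $\gamma<0$, $b\ge2$ and $\eta<1$

Suppose $\gamma=0$. By (16c), $\eta>b$, so $\sigma_2<0$ and $\sigma<1/2$. The second factor on the right of (7) is then negative. So $\sigma_d=-1$, and $\sigma_{d-1}=-\sigma$ by (6). But (13) gives $\sigma_3<-\sigma$. Hence $d=3$ and $\sigma_3=-1$, which we excluded.

So $\gamma<0$ and $u>u_0$. Lemma 3 now gives
$$\sigma_{d-1}>(1-2\sigma)|\sigma_d|. \tag{23}$$

Suppose $b=1$, so that $\sigma_2=2\sigma-1$ and $u_0=2$. We use Terwilliger's quadrangle argument (cf. [1, §4.4]). An induced quadrangle $x,y,z,y'$ would satisfy $|\xi_x+\xi_z-\xi_y-\xi_{y'}|^2=0$. Taking the inner product with a neighbour of $x$ at distance three from $z$ gives $\sigma+\sigma_3=2\sigma_2$. Then $u=2$, a contradiction. So Γ has no induced quadrangle.

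The common neighbours of an edge induce a graph with $a=\mu+2r$ vertices and valency $\mu+r-2$. As Γ has no induced quadrangle, nonadjacent vertices of this graph have exactly $\mu-1$ common neighbours in it. Its complement is therefore $(r+1)$-regular, has each edge in exactly one triangle, and has no induced pair of disjoint edges. Each neighbourhood in the complement is an induced matching, so $r+1=2$ and the complement is a single triangle. Thus $a=3$, $\sigma=1/2$ and $\sigma_2=0$, contradicting (23).

Hence $b\ge2$ and $\sigma<1/2$. By (23), $\sigma_2\ge\sigma_{d-1}>0$, so $0<\eta<1$.

### 5.2. Diameter at least four

Now $\sigma_3>0$. In (15) use $c_2\ge\mu+1$ and $a-2r=r(b-1)+\mu\ge\mu+1$. Dropping the terms in $\sigma_3$ and dividing by $\sigma_2$ gives
$$\frac{(\mu+1)b}{1-\eta}+r(b-1)+\mu<2R(1-\delta)<2(r+b+1)\Bigl(1-\frac{b-1}{b^2}\Bigr).$$
For $b\ge3$ the left side exceeds $2b+2r+1$, while the right side is less than $2b+2r+2/b^2$. So $b=2$, and
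$$\frac{4(\mu+1)}{1-\eta}+2\mu<r+9. \tag{24}$$

Suppose $\mu=1$. Each neighbourhood in the local graph is a disjoint union of cliques of size $r-1$, so $r-1$ divides $a=3r+1$. Together with (24), this forces $r=5$. Equations (16a) and (16b) become $(c_2+76)u=132$ and $11c_2u=146u-202$. Thus $u=827/491>5/3$. Then $Z>0$, contrary to $\sigma_3>0$.

Suppose $\mu\ge2$. If $\eta\ge1/5$, then (24) gives $r>7\mu-4\ge5\mu$, which is absurd. So $\eta<1/5$ and $r\ge11$. Using $c_2\ge\mu+1$ in (16a) gives
$$u\le\frac32\Bigl(1+\frac{\eta(r+5)}{(3-2\eta)(r+1)}\Bigr)<\frac{43}{26}<\frac53 .$$
Using it in (16b) gives
$$u\ge\frac{7r+3+\eta(r(2-\eta)+3)}{4r+4+\eta(r-1)}\ge\frac53,$$
a contradiction.

### 5.3. Diameter three

Here $Z>0$, and $\zeta>0$ by (19). Since $u>u_0>1+1/b$, we have $0<v<b^2$ and $e<b$.

By (18), $(r+1)((b+1)Z-\alpha h)=\alpha(L-h)>0$. So $(b+1)Z>\alpha h$, that is,
$$\eta\bigl(hv-(b+1)^2\bigr)<(b+1)(b-1-e). \tag{25}$$
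Since $r\ge1/\eta$, equation (18) also gives
$$(1+\eta)(b+1)Z\le\alpha(h+\eta L). \tag{26}$$

**The case $e\le-1$.** Put $v_0=b^2-b-1$. Then $L\le b^2$ and $Z\ge b(b+(b+1)\eta)/v_0$. So (26) implies
$$(1+\eta)^2\,\frac{b(b+1)}{v_0}\le\alpha+\alpha^2+\eta^2,\qquad\text{whence}\qquad\alpha+\alpha^2>\frac{b(b+1)}{v_0}>1.$$
For $b=2$ this says $\alpha+\alpha^2>6$, although $\alpha<2$.

For $b\ge3$, (23) says $(h-2)Z<h(1-\eta)$, so $(b-2)Z<b(1-\eta)$. The lower bound for $Z$ then gives
$$\alpha<\frac{b(b-1)}{2b(b-1)-3}.$$
For $b=3$ we get $\alpha+\alpha^2<10/9<12/5$. For $b\ge4$ we get $\alpha<4/7$, so $\alpha+\alpha^2<1$. Both are contradictions.

**The case $e\ge2$.** Here $b\ge3$, and $\zeta>0$ gives
$$\eta>\frac{e(b+1)}{2b^2+e}\ge\frac{b+1}{b^2+1}.$$
Also $hv-(b+1)^2>b^3-2b^2-1$. So (25) implies $b^3-2b^2-1<(b-3)(b^2+1)$, which is false.

**The case $e=1$.** At $\eta=1/(b-1)$ the left side of (25) equals $(b+1)(b-2)+(b-2)^2/(b-1)^2$, and it increases from there. So $\eta<1/(b-1)$.

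First let $b\ge4$. The right side of (20) exceeds
$$\frac{2(bu-2)(b-1)}v=2\Bigl(1-\frac{2b-1}{v^2}\Bigr)\ge\frac{324}{169}.$$
We have $b(u-1)>\alpha$ because $u>u_0$. Also $1<u\le20/13$ and $(b+1)(u-1)\le35/13$. So both factors on the left of (20) are positive, and their product is less than $(u+1-u/\alpha)(35/13-\alpha)$. By the AM–GM inequality, this is at most
$$\frac{(33-20/\alpha)(35-13\alpha)}{169}\le\frac{1415-2\sqrt{300300}}{169}<\frac{321}{169}\qquad\text{if }\alpha\ge1,$$
$$\Bigl(2-\frac1\alpha\Bigr)\Bigl(\frac{35}{13}-\alpha\Bigr)\le\frac{83-2\sqrt{910}}{13}<\frac{299}{169}\qquad\text{if }\alpha\le1.$$
This contradicts (20).

For $b=2$, (18) gives $r=\mu+3$. Equating (16b) and (19) gives
$$\frac{(2\mu-3)(\mu+12)}{2\mu}=\frac{(\mu+6)(2\mu+9)}{3(\mu+2)},$$
or $2\mu^3+33\mu^2-90\mu-216=0$. The unique positive root lies strictly between $3$ and $4$, a contradiction.

For $b=3$, (18) gives $r=(61\eta-4)/(4-5\eta-7\eta^2)$. Then (20) becomes
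$$(19\eta-4)(172-203\eta)(3+\eta)=2(29-14\eta)(12+41\eta-28\eta^2),$$
or $1547\eta^3+1573\eta^2-3170\eta+920=0$. This cubic decreases on $(0,1/2)$, is positive at $0.4$, and is negative at $0.403$. So $0.4<\eta<0.403$. On this interval $\mu=r\eta$ increases from $8.16/0.88>9$ to $8.294949/0.848137<10$. So $\mu$ is not an integer, a contradiction.

**The case $e=0$.** Here $Z>1$ and $L=b^2+1$, so (26) gives $1+1/b<\alpha+\alpha^2+2\eta^2$. If $\eta<1/(b^2-b+1)$, the right side is less than $4/3$ for $b=2$ and less than $1$ for $b\ge3$. Hence $\eta(b^2-b+1)\ge1$, and (21) gives
$$b\varepsilon\ge3j>0 .$$
For $b=2$ we would have $\varepsilon=\mu-r<0$. So $b\ge3$.

Using $b\varepsilon\ge3j$ in the second and third terms of (22) gives
$$\Psi\ge\tfrac23(b-3)(b^2-1)j\varepsilon+(2b^2+b)j+(b^3-b^2-b)\varepsilon-b^2(b-1).$$
If $\varepsilon\ge1$, this is at least $(2b^2+b)j-b$, which is positive because $j\ge2/(b-1)$.

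So $\varepsilon\in\{\frac14,\frac12,\frac34\}$ and $j=\mu+1-\varepsilon\ge2-\varepsilon$. The lower bound for $\Psi$ equals
$$b^3\Bigl(\frac{(2j+3)\varepsilon}3-1\Bigr)+b^2(1-\varepsilon)(2j+1)+b\Bigl(j-\frac{2j\varepsilon}3-\varepsilon\Bigr)+2j\varepsilon .$$
The last three terms have positive sum, so $(2j+3)\varepsilon<3$. This forces $\varepsilon=\frac14$ and $\mu\in\{1,2,3\}$. Equation (22) then becomes, respectively,
$$b^3-b^2-5b+21=0,\qquad b^3+43b^2-41b+253=0,\qquad b^3-41b^2+19b-155=0.$$
The first two polynomials are positive for $b\ge3$. The third is negative for $3\le b\le40$ and positive for $b\ge41$. This completes the exclusion of Case I.

## 6. Case II gives the dual polar graphs

Put
$$\rho=-r\ge1,\qquad S=-b=s+1\ge2,\qquad\varphi=-\eta=\mu/\rho,\qquad H=-h=S+\varphi,\qquad q=1-u.$$
Then $\delta<0$, $R=-(\rho+s)$, $a=\rho(H-1)$ and $Z=(H+1)q-1-\varphi>0$. In particular $q>0$. Equation (12) reads
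$$\frac{|\sigma_i|}{|\sigma_{i-1}|}=\frac{\kappa_i+\rho}{a-\kappa_i+\rho}\le H. \tag{27}$$
If $\mu=0$, the local graph is a disjoint union of cliques, so $\rho=1$ and $a=s$.

### 6.1. Bounds on the local parameters

We claim that $u>0$, or equivalently $\sigma_3>\sigma$. Suppose instead that $\sigma_3<\sigma$.

* If $d\ge4$, then (2) gives $\sigma\sigma_4-\sigma_3=(\sigma_2-\gamma)(\sigma_3-\sigma)<0$. This contradicts (27).
* If $d=3$, then $\sigma_3$ is the least cosine. Lemma 3 gives $\sigma_2+(1-2\sigma)\sigma_3\ge0$, so $w>0$. The left side of (15) is then positive and its right side is negative.

This proves the claim. Equation (14b) now gives $\mu<s$.

By (4) with $i=2$, we have $\tau+p\sigma_2<0$. Also $W=-(Su+1+(S+1)\varphi)<0$, so $\sigma-\gamma<0$. Hence $Q(\sigma)>0$ by (8). Therefore (16c) gives $sSH\ge(\rho+s)(S-\varphi)$, that is,
$$\mu\ge\frac{\rho(s+1)(\rho-s^2)}{\rho+s^2+2s},\qquad\text{with equality if and only if }\gamma=0. \tag{28}$$
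For $\rho\ge s^2+2$ the right side is at least $(s^2+2)(s+1)/(s^2+s+1)>s$. So
$$\rho\le s^2+1. \tag{29}$$

### 6.2. The case $\gamma=0$

By (28) and (29), $\rho\in\{s^2,s^2+1\}$. The second value gives
$$\mu=\frac{(s^2+1)(s+1)}{2s^2+2s+1}.$$
This is not an integer, since the denominator is coprime to $s+1$ and exceeds $s^2+1$. So $\rho=s^2$ and $\mu=0$, whence $\rho=s=1$.

Now $\sigma=-1/2$, $\sigma_2=1/4$ and $k\tau=1$, and (2) gives $\sigma_i=(-1/2)^i$. Equations (4)–(6), together with (1) for $i=d$, yield
$$k=\frac{2(4^d-1)}3,\qquad b_i=\frac{2(4^d-4^i)}3,\qquad c_i=\frac{4^i-1}3.$$
By (F4), Theorem 1(b) holds.

It remains to exclude $\gamma<0$, which we assume from now on. Then $u<u_0$, so
$$q>\varphi+1/S. \tag{30}$$
If $\mu=0$, then (27) and (30) give
$$Z=\frac{\kappa_3+1}{S-\kappa_3},\qquad q=\frac1{S-\kappa_3},\qquad1\le\kappa_3\le S-1. \tag{31}$$

### 6.3. The case $\gamma<0$, $d\ge4$

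By (7), $\sigma_d\ne-1$. If $a_d=0$, then (1) gives $\sigma_{d-1}=\sigma\sigma_d$, and (6) gives $\sigma_d^2=1$. So $a_d>0$.

Choose adjacent vertices $x,y$, both at distance $d$ from a vertex $z$. By (11) and (12), exactly $\kappa_d+\rho$ of their common neighbours are at distance $d-1$ from $z$. Hence $\kappa_4\le\kappa_d\le a-\rho$. By (27), $\sigma_4\le(H-1)|\sigma_3|/2$, and so
$$\sigma_4-\sigma_3\le\tfrac12(H+1)|\sigma_3|=\tfrac12Z|\delta|.$$
On the other hand, (2) with $\beta=-(S+q)$ gives $\sigma_4-\sigma_3=((S+q)q-1)|\delta|$. Combining these,
$$(S-1)q+2q^2+\varphi u\le1.$$
Thus $q<1/(S-1)$, which rules out $\mu=0$ by (31). With (30), the same inequality gives $(S-1)\varphi<(S-2)/S^2$. Hence $\rho=\mu/\varphi>S^2$, contrary to (29).

### 6.4. The case $\gamma<0$, $d=3$

We have $\Theta\le0$. For $\mu>0$ this follows from $\Theta\eta=(\rho-1)s$. For $\mu=0$ it follows from $\Theta=1-k/(a+1)$. So (19) gives $\zeta<0$, that is,
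$$Z<1+\varphi. \tag{32}$$

If $\mu=0$, substituting (31) into (16b) gives
$$(c_2-2)(S-\kappa_3-1)=S-2\kappa_3+1-2\kappa_3/S.$$
So $S$ divides $2\kappa_3$. Then $\kappa_3=S/2$ and $Z>1$, contrary to (32). Hence $\mu\ge1$.

Equation (6) can be written as $\sigma_3w=\tau(m\sigma_3^2-1)$. Since $w>0>\sigma_3$, we get
$$Q(\sigma_3)=m\sigma_3^2-1+2\sigma_3(1+\sigma_3)<0.$$
So (7) gives $\sigma_2+(1-2\sigma)\sigma_3<0$, whence $1+\varphi<(1+2/H)Z<(1+2/S)Z$. By (17), $Z=S(S+1+e-s\varphi)/v$ with $v=S^2+S+e>0$. Therefore
$$\varphi\bigl(v+(S+2)(S-1)\bigr)<(S+1)(e+2). \tag{33}$$
In particular $e\ge-1$.

**The case $e\ge1$.** By (18) and (32), $S^2\varphi<\alpha H<sZ<s(1+\varphi)$. So $0<\alpha<Ss/(S^2-s)<1$, and the first factor on the left of (20) lies in $(0,1)$. The second factor is
$$-q+\frac{\rho}{\rho+s}(Sq-\alpha)<(S-1)q.$$
By (32), $(H+1)q<2(1+\varphi)$. So the left side of (20) is less than $2(S-1)(1+\varphi)/(H+1)$. But its right side is
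$$\frac{2\bigl((S+1)(1+\varphi)-Sq\bigr)}H>\frac{2(S-1)(1+\varphi)}H,$$
a contradiction.

**The case $e=0$.** Put $f=-\varepsilon=j-\mu-1<j$. The last term of (21) is positive, so $Sf>3j$. Now
$$\Psi=(S^3+2S^2+1)jf-(S^2+2)j^2-Sf^2+(2S^2-S)j+(S^3+S^2-S)f+S^2(S+1).$$
This is positive, because $S^3jf>3S^2j^2>(S^2+2)j^2$ and $2S^2jf>Sf^2$. That contradicts (22).

**The case $e=-1$.** Here $v=S^2+S-1$, and (18) gives
$$S|\Theta|=(\rho-1)s^2+v(S^2+\rho S+\mu). \tag{34}$$
Reducing modulo $S$ shows that $\rho=\mu+1+lS$ for an integer $l$. By (29), $l\le S-2$. By (33), $\rho>\mu(2S-1)$, so $lS\ge2\mu(S-1)$. These inequalities give first $2\mu<S$, and then
$$2\mu\le l\le S-2.$$
Multiplying (34) by $\mu$ and using $\mu|\Theta|=\rho(\rho-1)s$ gives
$$(S-1)(lS+\mu)(lS^2+S+\mu)=\mu v\bigl(lS^2+(S+1)(S+\mu)\bigr). \tag{35}$$

If $\mu=1$, reduction modulo $S^2$ gives $l\equiv1\pmod S$. This is impossible for $2\le l\le S-2$.

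If $\mu\ge2$, then $l\ge4$, $S\ge6$ and
$$(S+1)(S+\mu)\le(S+1)(3S/2-1)<8S^2/5.$$
So (35) implies $l^2S^3(S-1)<\frac l2S^3(S+1)(l+\frac85)$. Hence
$$\frac{10}7\le\frac{2l}{l+8/5}<\frac{S+1}{S-1}\le\frac75,$$
which is false.

## 7. End of the proof of Theorem 1

Sections 3–6 show that $t\ge4$ implies (a) or (b). Conversely, the embedding is a 5-design by definition in case (a), and by Munemasa's theorem [7, Theorem 1] in case (b). In both cases Γ contains a triangle by Lemma 4, so the cubic in Section 2 gives $t\le5$. ∎
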